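\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{Weak vorticity formulation of 2D Euler equations with white noise and infinitely many point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 2D Euler equations on the torus are solved when the initial vorticity is the sum of a white noise and of uniformly distributed point vortices with arbitrary square summable intensities. The theorem of F.~Flandoli \cite{Fl} is the case without vortices. Mixtures of these laws are all the possible limits of uniformly distributed point vortices, and they include every L\'evy white noise. The solutions are stationary and are limits of smooth solutions. Although the velocity need not be a function, the vortices survive for all times, never collide, and obey the Helmholtz--Kirchhoff law in the sense of principal values.
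\end{abstract}

\section{Introduction}

This paper is about the vorticity equation of an ideal fluid on $\T=\R^2/\mathbb Z^2$,
\begin{equation}\label{Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,
\end{equation}
where $K$ is the Biot--Savart kernel. Four classes of initial conditions with global solutions form our background:
\begin{enumerate}
\item smooth or bounded functions, for which the solution is unique \cite{Wo,Yu};
\item measures of class $H^{-1}$ whose singular part has a sign \cite{De}, for which the nonlinear term is tested as $\la\omega\otimes\omega,H_\phi\ra$, with
\[
H_\phi(x,y)=\tfrac12K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))
\]
(the weak vorticity formulation, see \cite{Sc});
\item finitely many point vortices, for almost every initial position \cite{DP};
\item almost every realization of white noise \cite{AC,Fl}.
\end{enumerate}
Flandoli \cite{Fl} obtained the solutions of point 4 as limits of those of point 3, with independent Gaussian intensities. He deduced that they are also limits of those of point 1.

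We extend his theorem to every limit of uniformly distributed point vortices. The initial conditions are
\begin{equation}\label{data}
\omega_0=m+\sigma\xi+\sum_{i\ge1}\gamma_i(\delta_{X_i}-1),\qquad m\in\R,\quad\sigma\ge0,\quad\gamma\in\ell^2 .
\end{equation}
Here $\xi$ is white noise with its spatial mean removed, and the $X_i$ are independent uniform points, independent of $\xi$. As in \cite{Fl}, we begin with a deterministic statement. Let $K_\epsilon$ be the kernel $K$ cut off at distance $\epsilon$ from the origin, see \eqref{Keps}, and let $H^\epsilon_\phi$ be the corresponding approximation of $H_\phi$. Define a distribution $B^\epsilon(\omega)$ by
\[
\la B^\epsilon(\omega),\phi\ra=\la\omega\otimes\omega,H^\epsilon_\phi\ra .
\]

\begin{theorem}\label{Tintro}
Let $m\in\R$, $\sigma\ge0$ and $\gamma\in\ell^2$ be arbitrary. For almost every $(\xi,(X_i))$ there is $\omega\in C(\R;H^{-1-})$, with initial condition \eqref{data}, which has the following properties.

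i) As $\epsilon\to0$, the functions $t\mapsto B^\epsilon(\omega_t)$ converge in $L^2_{loc}(\R;H^{-4})$. Their limit $B(\omega_t)$ satisfies
\begin{equation}\label{weak}
\omega_t=\omega_0+\int_0^tB(\omega_s)\,ds,\qquad t\in\R .
\end{equation}
If $\gamma=0$, the convergence is locally uniform in time and $\omega\in C^1(\R;H^{-4})$.

ii) There are $C^\infty$ solutions of \eqref{Euler} which converge to $\omega$ in $C(\R;H^{-1-})$.

iii) There are continuous curves $X_i(t)$, one for each $\gamma_i\ne0$, with $X_i(0)=X_i$, no two of which ever meet. For every $t$, the vortices of $\omega_t$ (Definition \ref{Dvortex}) are exactly the points $X_i(t)$, with intensities $\gamma_i$. Locally uniformly in $t$,
\begin{equation}\label{Kirch}
X_i(t)=X_i(0)+\lim_{n\to\infty}\int_0^t(K_{2^{-n}}*\omega_s)(X_i(s))\,ds .
\end{equation}
\end{theorem}

\begin{remark}
The setting of Theorem 1 of \cite{Fl} is $\sigma=1$, $\gamma=0$. There the nonlinear term converges in $L^2(0,T)$ along a suitable sequence $\epsilon_n$. Here it converges uniformly in time, and no subsequence is needed.
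\end{remark}

\begin{remark}
The range cannot be enlarged. By Lemma \ref{Llaws}, every limit in law of uniformly distributed point vortices is a mixture of the laws \eqref{data}. If $\gamma\notin\ell^2$, the partial sums in \eqref{data} are not even tight.
\end{remark}

The idea that Gaussian and Poissonian invariant measures belong to one family goes back to Albeverio and Ferrario \cite{AF}. Grotto and Peccati \cite{GP} define weak solutions, in bounded domains, for L\'evy noises whose L\'evy measure has finite first and second moments. They prove infinitesimal invariance and pose the problem of constructing a flow. Theorem \ref{Texist} below gives stationary solutions on the torus for all L\'evy noises, with no moment assumption. For instance it covers the $\alpha$-stable noise for every $\alpha\in(0,2]$. Formula \eqref{data}, and the topology we put on its parameters, are those of Kallenberg's theory of processes with exchangeable increments \cite{Ka}.

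The existence proof follows the compactness scheme of \cite{Fl}, with estimates that depend only on $m^2+\sigma^2+\|\gamma\|^2_{\ell^2}$. The main new work is part (iii). Point vortices in a background of bounded vorticity form the classical vortex--wave system \cite{MPvw}. When $\sigma>0$, however, the background velocity is only a distribution. There is then no differential equation for $X_i(t)$ to start from, and it is not clear that a vortex does not dissolve in the noise.

We therefore measure how far $\omega_t$ is, in the discs of radius $r$, from a single vortex. The dangerous event, two vortices in one disc, has probability of order $r^2$ and evolves at rate $r^{-2}$, so a direct estimate just fails. We recover almost a full power of $r$ by observing the fluid in the frame which moves rigidly with the two vortices. This is an Eulerian counterpart of the cancellation used by D\"urr and Pulvirenti \cite{DP} for finitely many vortices. It applies to every solution with the given marginal law, however constructed.

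Other developments of \cite{Fl} concern densities of class $L\log L$ \cite{DFR}, conditioned and Gibbsian ensembles \cite{FL,GLR}, and a damped and forced equation with infinitely many vortices \cite{Gr}. We do not settle uniqueness for white noise. Section \ref{Suniq} proves uniqueness, and the existence of a flow, for $\sigma=0$ and generic $\gamma\in\ell^2$.

\subsection{Notations}

We write $e_k(x)=e^{2\pi ik\cdot x}$ and $\widehat\omega(k)=\la\omega,e_k\ra$. The Sobolev spaces on $\T$ are $H^s$, and $H^{-1-}=\bigcap_{\delta>0}H^{-1-\delta}$. The Polish space $\mathcal X=C(\R;H^{-1-})$ carries the topology of locally uniform convergence. The open disc of center $x$ and radius $r$ is $D(x,r)$, and $D_r=D(0,r)$. Curves on $\T$ are lifted to $\R^2$ when needed, as in \eqref{Kirch}.

The kernel $K$ is odd, divergence free and smooth outside the origin. Near the origin $K-K_0$ is smooth and odd, where $K_0(x)=x^\perp/(2\pi|x|^2)$. We set $H_\phi(x,x)=0$ and recall that $|H_\phi|\le C\|\phi\|_{C^2}$. Fix a smooth radial function $0\le\chi\le1$, supported in $D_{1/2}$ and equal to $1$ on $D_{1/4}$. For $0<\epsilon\le1/10$ let
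\begin{equation}\label{Keps}
K_\epsilon(x)=K(x)\,(1-\chi(x/\epsilon)).
\end{equation}
The map $B^\epsilon(\omega)=-\operatorname{div}(\omega\,K_\epsilon*\omega)$ is continuous from $H^{-1-}$ to $H^{-4}$, and it is smooth in $\epsilon$.

\section{The vorticity distributions and the nonlinear term in the weak vorticity formulation}

\subsection{White noise with vortices}

For $p=(m,\sigma,\gamma)$ let $\nu_p$ be the law of \eqref{data}, and put
\[
S^2=\sigma^2+\sum_i\gamma_i^2,\qquad R^2=m^2+S^2 .
\]
The terms of the series are independent and centered, so it converges a.s.\ and in mean square in each $H^{-1-\delta}$. If $\omega$ has law $\nu_p$ and $\bar h=\int h$, then
\begin{equation}\label{linear}
\E\la\omega,h\ra^2=m^2\bar h^2+S^2\|h-\bar h\|_{L^2}^2\le R^2\|h\|^2_{L^2}.
\end{equation}
This defines $\la\omega,h\ra$ for every deterministic $h\in L^2$. Hoeffding's inequality gives, for $q<\infty$,
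\begin{equation}\label{moments}
\|\widehat\omega(k)\|_{L^q(\nu_p)}\le C_qS\quad(k\ne0),\qquad\widehat\omega(0)=m .
\end{equation}
In particular $\{\nu_p:R\le M\}$ is tight in $H^{-1-}$ for every $M$.

The law $\nu_p$ does not depend on the order of the $\gamma_i$. Let $\mathcal P$ be the set of parameters with $|\gamma_1|\ge|\gamma_2|\ge\cdots$. We give it the topology of convergence of $m$, of $S$ and of each $\gamma_i$. It is a Polish space, and the sets $\{R\le M\}$ are compact.

We call $p$ \emph{finite} if $\sigma=0$ and only finitely many $\gamma_i$ are nonzero. Every $p\in\mathcal P$ is the limit of finite parameters $p^{(n)}$ with the same $m$ and $S$. To obtain $p^{(n)}$, keep $\gamma_1,\dots,\gamma_n$, add $n$ equal intensities whose squares sum to $S^2-\sum_{i\le n}\gamma_i^2$, and reorder. A \emph{mixture} is a law of the form $\int\nu_p\,\pi(dp)$, with $\pi$ a probability measure on $\mathcal P$.

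\begin{lemma}\label{Llaws}
The map $p\mapsto\nu_p$ is continuous. If the mixtures $\int\nu_p\,\pi_n(dp)$ are tight in $H^{-1-}$, then $(\pi_n)$ is tight. Hence the mixtures are exactly the weak limits of mixtures over finite parameters.
\end{lemma}

\begin{proof}
For smooth real $\phi$ and $v=\|\phi-\bar\phi\|_{L^2}^2$,
\[
\E e^{i\la\omega,\phi\ra}=e^{im\bar\phi-S^2v/2}\prod_jh(\gamma_j),\qquad h(s)=e^{s^2v/2}\int e^{is(\phi-\bar\phi)}dx=1+O(|s|^3).
\]
Since $\sum_{j>n}|\gamma_j|^3\le S^3/\sqrt n$, the product converges uniformly on $\{R\le M\}$. Together with tightness, this proves continuity.

Under $\nu_p$ the variable $Z=\la\omega,\sqrt2\cos2\pi x_1\ra$ satisfies $\E Z^2=S^2$ and $\E Z^4\le CS^4$. By the Paley--Zygmund inequality, $\PP(|Z|\ge S/2)\ge c$ with $c>0$ universal. Thus tightness of $Z$ and of $\la\omega,1\ra$ implies tightness of $R$ under $\pi_n$. The last claim follows from the first two and from the density of finite parameters.
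\end{proof}

The enstrophy measure of \cite{Fl} is the mixture with $\sigma=1$, $\gamma=0$ and $m$ standard Gaussian. Every L\'evy white noise is a mixture too, by the L\'evy--It\^o decomposition. Its jump sizes are a.s.\ square summable and, given the sizes, the positions are independent and uniform.

\subsection{The nonlinear term}

\begin{lemma}\label{Lquad}
Let $f$ be a smooth symmetric function on $\T\times\T$ which vanishes on the diagonal. Then, with a universal constant $C$,
\[
\|\la\omega\otimes\omega,f\ra\|_{L^2(\nu_p)}\le CR^2\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Llaws} and Fatou's lemma we may assume that $p$ is finite. Decompose orthogonally
\[
f(x,y)=g(x,y)+f_1(x)+f_1(y)+f_0,
\]
where $f_0$ is constant, $f_1$ has zero mean, and $g$ has zero mean in each variable. Then $g(x,x)=-2f_1(x)-f_0$, and
\[
\la\omega\otimes\omega,f\ra=\sum_{i\ne j}\gamma_i\gamma_jg(X_i,X_j)-\sum_i\gamma_i^2(2f_1(X_i)+f_0)+2m\la\omega,f_1\ra+m^2f_0 .
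\]
Terms of the first sum which belong to different unordered pairs are orthogonal. Its second moment is therefore at most $2S^4\|g\|_{L^2}^2$. The other terms are bounded by the triangle inequality and \eqref{linear}.
\end{proof}

Let $B(\omega)$ be the limit in $H^{-4}$ of $B^\epsilon(\omega)$ as $\epsilon\to0$, whenever this limit exists. The definition does not involve $p$.

\begin{proposition}\label{PB}
For every $p$, the limit $B(\omega)$ exists $\nu_p$-a.s., and
\begin{equation}\label{Best}
\|B-B^\epsilon\|_{L^2(\nu_p;H^{-4})}\le CR^2\epsilon,\qquad\|\la B,\phi\ra\|_{L^2(\nu_p)}\le CR^2\|H_\phi\|_{L^2}.
\end{equation}
In particular $\|B\|_{L^2(\nu_p;H^{-4})}\le CR^2$.
\end{proposition}

\begin{proof}
The function $\partial_\epsilon H^\epsilon_\phi$ is bounded by $C\epsilon^{-1}\|\phi\|_{C^2}$ and is supported in $\{\epsilon/4\le|x-y|\le\epsilon/2\}$. Its $L^2$ norm is thus at most $C\|\phi\|_{C^2}$. Lemma \ref{Lquad} gives
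\begin{equation}\label{deps}
\|\la\partial_\epsilon B^\epsilon,e_k\ra\|_{L^2(\nu_p)}\le CR^2|k|^2,\qquad\|\partial_\epsilon B^\epsilon\|_{L^2(\nu_p;H^{-4})}\le CR^2,
\end{equation}
the second bound because $\sum_k|k|^4(1+|k|^2)^{-4}<\infty$. Hence $\epsilon\mapsto\|\partial_\epsilon B^\epsilon(\omega)\|_{H^{-4}}$ is a.s.\ integrable near $0$. This proves the existence of $B$ and the first bound in \eqref{Best}. The second is the limit of Lemma \ref{Lquad} for $f=H_\phi^\epsilon$.
\end{proof}

\subsection{Weak vorticity formulation}

\begin{definition}\label{Dsol}
Let $\nu$ be a mixture. A $\nu$-solution is a process with trajectories in $\mathcal X$ such that $\omega_t$ has law $\nu$ for every $t$ and, a.s., $t\mapsto B(\omega_t)$ is locally integrable in $H^{-4}$ and \eqref{weak} holds.
\end{definition}

For the enstrophy measure these are the white noise solutions of \cite{Fl}.

\begin{proposition}\label{Ptime}
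For every $\nu_p$-solution, a.s.\ $B^\epsilon(\omega_\cdot)\to B(\omega_\cdot)$ in $L^2_{loc}(\R;H^{-4})$. If $\gamma=0$, the convergence is a.s.\ locally uniform.
\end{proposition}

\begin{proof}
By \eqref{deps}, the integral $\int_0^{1/10}\|\partial_\epsilon B^\epsilon(\omega_\cdot)\|_{L^2(-T,T;H^{-4})}\,d\epsilon$ has finite expectation. This proves the first claim.

Let $\gamma=0$, $k\ne0$ and $Z(t)=\la\partial_\epsilon B^\epsilon(\omega_t),e_k\ra$. This is a polynomial of degree two in a Gaussian field, so \eqref{deps} and hypercontractivity give $\|Z(t)\|_{L^q}\le C_q|k|^2$ for all $q<\infty$. The kernel $\partial_\epsilon H^\epsilon_{e_k}$ has $C^8$ norm at most $C(|k|/\epsilon)^{M}$, for a fixed $M\ge1$. Hence, by \eqref{weak}, $Z$ is absolutely continuous and
\[
|Z'(t)|\le C(|k|/\epsilon)^M\|\omega_t\|_{H^{-4}}\|B(\omega_t)\|_{H^{-4}} .
\]
H\"older's inequality gives
\[
\E\max_{|t|\le T}|Z|^q\le\E|Z(0)|^q+q\int_{-T}^T\E|Z|^{q-1}|Z'|\,dt\le C|k|^{2q}(|k|/\epsilon)^M .
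\]
Take $q=2M$. Then $\max|Z|$ has $L^2$ norm at most $C|k|^{5/2}\epsilon^{-1/2}$. Summing in $k$, we find $\E\max_{|t|\le T}\|\partial_\epsilon B^\epsilon(\omega_t)\|_{H^{-4}}\le C\epsilon^{-1/2}$, which is integrable in $\epsilon$.
\end{proof}

\section{Random point vortex dynamics}

\subsection{Finitely many vortices}

Let $p$ be finite, with nonzero intensities $\gamma_1,\dots,\gamma_N$. Consider the system
\begin{equation}\label{PV}
\dot X_i=\sum_{j\ne i}\gamma_jK(X_i-X_j),\qquad i=1,\dots,N .
\end{equation}
For a.e.\ initial position it has a global solution without collisions, and the flow preserves Lebesgue measure (\cite{DP}; see also \cite[Section 3]{Fl}). Set
\begin{equation}\label{PVomega}
\omega_t=c+\sum_i\gamma_i\delta_{X_i(t)},\qquad c=m-\sum_i\gamma_i .
\end{equation}
Since $\int H_\phi(x,y)\,dy=0$, we have $\la B(\omega_t),\phi\ra=\sum_{i\ne j}\gamma_i\gamma_jH_\phi(X_i,X_j)$. By \eqref{PV} this equals $\frac d{dt}\la\omega_t,\phi\ra$. With independent uniform initial positions, \eqref{PVomega} is therefore a stationary $\nu_p$-solution. We call $Q_p$ its law on $\mathcal X$.

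\subsection{Approximation by smooth solutions}

Let $\mathcal C$ be the closure in $\mathcal X$ of the set of $C^\infty$ solutions of \eqref{Euler}. We use the localization theorem of Marchioro and Pulvirenti \cite{MP}, in the form of \cite[Theorem 2.2]{BM}. It concerns a vorticity of one sign in $\R^2$, of fixed nonzero mass, initially supported in $D(z,\epsilon)$ and bounded by $M\epsilon^{-2}$. The vorticity is transported by its own velocity plus a divergence free field $F$, whose supremum and spatial Lipschitz constant are at most $M$. Then, for $|t|\le T$, its support stays within $\epsilon^{1/3}$ of the integral curve of $F$ from $z$. This holds for all $\epsilon$ below a threshold which depends only on the mass, $M$ and $T$.

\begin{lemma}\label{Lsmooth}
Every trajectory \eqref{PVomega} without collisions belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Mollify $\omega_0$ at scale $\epsilon$ with a nonnegative kernel supported in $D_\epsilon$. The smooth solution is the constant $c$ plus $N$ transported blobs. Fix $T$, and fix $d<1/20$ smaller than one tenth of the minimal distance between the $X_i(t)$ on $[-T,T]$.

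Suppose that, up to a certain time, every blob stays in its disc $D(X_i(t),d)$. Then the $i$-th blob moves under its own planar velocity plus an external field. This field is $(K-K_0)*(\text{blob }i)$ plus the velocity of the other blobs. On $D(X_i(t),3d)$ it is smooth, with bounds independent of $\epsilon$. We extend it from $D(X_i(t),2d)$ to the plane by cutting off its stream function.

By the localization theorem, the blob lies within $\epsilon^{1/3}$ of an integral curve $Z_i$ of this field. Since $(K-K_0)(0)=0$, the curves $Z_i$ solve \eqref{PV} up to $O(\epsilon^{1/3})$. Gronwall's lemma gives $|Z_i-X_i|=O(\epsilon^{1/3})$. So, for small $\epsilon$, no blob leaves its disc during $[-T,T]$. Convergence in $H^{-1-\delta}$ follows because $H^{1+\delta}$ embeds in a H\"older space.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{Pcomp}
Let $\omega^n$ be $\nu_{p_n}$-solutions with $\sup_nR(p_n)<\infty$. Their laws are tight in $\mathcal X$. If $\nu_{p_n}\to\nu_p$, every limit point is the law of a $\nu_p$-solution.
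\end{proposition}

\begin{proof}
By \eqref{weak} and \eqref{Best}, $\|\widehat\omega^n_t(k)-\widehat\omega^n_s(k)\|_{L^2}\le C|k|^2|t-s|$. Fix $\theta\in(0,1/2)$ and let $q=3/(2\theta)$. Since $1/q>\theta/2$, interpolation with \eqref{moments} gives
\[
\|\widehat\omega^n_t(k)-\widehat\omega^n_s(k)\|_{L^q}\le C|k|^{2\theta}|t-s|^\theta .
\]
By Minkowski's inequality,
\[
\E\|\omega^n_t-\omega^n_s\|^q_{H^{-1-3\theta}}\le C|t-s|^{3/2}.
\]
Kolmogorov's criterion and \eqref{moments} bound in probability a H\"older norm of $\omega^n$ on $[-T,T]$, with values in $H^{-1-3\theta}$. As $\theta$ and $T$ are arbitrary, tightness follows from the compact Sobolev embeddings and the Ascoli--Arzel\`a theorem.

A limit point $\omega$ has marginals $\nu_p$. By \eqref{Best},
\[
\E\Big\|\omega^n_t-\omega^n_0-\int_0^tB^\epsilon(\omega^n_s)\,ds\Big\|_{H^{-4}}\le C|t|\epsilon .
\]
The expression under the expectation is continuous and nonnegative on $\mathcal X$, so the same bound holds for $\omega$. Let $\epsilon\to0$, using \eqref{Best} again. We obtain \eqref{weak} a.s.\ for each $t$, and then for all $t$ by continuity.
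\end{proof}

\section{Main results}

By a \emph{random vortex system} we mean \eqref{PVomega} with a random finite parameter and, given the parameter, independent uniform initial positions. Nothing is assumed about the law of the parameter.

\begin{theorem}\label{Texist}
Let $\nu$ be a mixture.

i) There is a stationary $\nu$-solution whose law is an average of laws of stationary $\nu_p$-solutions, and whose trajectories belong a.s.\ to $\mathcal C$.

ii) There are random vortex systems $\omega^n$ such that the law of $\omega^n_0$ converges to $\nu$. For every such sequence the laws of $\omega^n$ are tight in $\mathcal X$, and every limit point is a solution as in (i).
\end{theorem}

Already for white noise, part (ii) removes all assumptions on the intensities. For example, $N$ identical vortices of intensity $N^{-1/2}$ in a neutralizing background converge, along subsequences, to white noise solutions of zero mean.

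To state the second result we must say what a vortex of a distribution is. For $y\in\T$, $r\le1/16$ and $f$ supported in $D_2$, put
\[
f_{y,r}(x)=f\Big(\frac{x-y}r\Big),\qquad\la\omega^{y,r},f\ra=\la\omega,f_{y,r}\ra .
\]
Let $\mathcal H$ be the dual of $H^6_0(D_1)$, the latter normed by $\|\nabla^6f\|_{L^2}$. We write $\|\cdot\|$ for the norm of $\mathcal H$; it is invariant under rotations. From now on $r$ takes only the values $2^{-n}$, $n\ge4$.

\begin{definition}\label{Dvortex}
A point $x$ is a vortex of $\omega$, with intensity $a\ne0$, if $\omega^{x,r}\to a\delta_0$ in $\mathcal H$ as $r\to0$.
\end{definition}

The vortices of a finite measure are its atoms.

\begin{theorem}\label{Tvort}
Let $\omega$ be any $\nu_p$-solution. Almost surely there are continuous curves $X_i:\R\to\T$, one for each $\gamma_i\ne0$, such that:

i) $X_i(t)\ne X_j(t)$ for all $t$ and all $i\ne j$;

ii) for all $t$, the vortices of $\omega_t$ are exactly the points $X_i(t)$, with intensities $\gamma_i$;

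iii) \eqref{Kirch} holds locally uniformly in $t$.
\end{theorem}

By conditioning, Theorem \ref{Tvort} applies to all the solutions of Theorem \ref{Texist}.

\subsection{Proof of Theorem \ref{Texist}}

Sequences as in (ii) exist by Lemma \ref{Llaws}, so it suffices to prove the rest of (ii). Let $p_n$ be the random parameter of $\omega^n$. By Lemma \ref{Llaws} the sequence $(p_n)$ is tight. By Proposition \ref{Pcomp} each set $\{Q_p:p\text{ finite},\ R\le M\}$ is relatively compact. Thus the pairs $(p_n,Q_{p_n})$, whose second entry is a random measure, are tight.

Along a subsequence, and on a suitable probability space, these pairs converge a.s.\ to some $(p,Q)$. By Lemma \ref{Llaws} and Proposition \ref{Pcomp}, $Q$ is a.s.\ the law of a $\nu_p$-solution. It is stationary because each $Q_{p_n}$ is. It gives mass one to the closed set $\mathcal C$, by Lemma \ref{Lsmooth}. Finally, the law $\E Q_{p_n}$ of $\omega^n$ converges to $\E Q$, whose marginals are $\nu$. \qed

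\section{Proof of Theorem \ref{Tvort}}

The parameter $p$ is fixed, and constants may depend on it. We write $\ell=\log(1/r)$. Let $\|\cdot\|'$ be the norm of the dual of $H^6_0(D_2)$. Then
\begin{equation}\label{shift}
\|\omega^{y,r}\|\le\|\omega^{x,r}\|'\quad\text{if }|x-y|\le r,\qquad\|\omega^{y,r}\|\le Cr^{-3}\|\omega\|_{H^{-4}} .
\end{equation}
Fix an orthonormal basis $(f_k)$ of $H^6_0(D_2)$ made of test functions. The embedding $H^6_0\subset H^4_0$ is Hilbert--Schmidt and $H^4_0\subset C^2$, so
\begin{equation}\label{HS}
\sum_k\|f_k\|_{C^2}^2<\infty .
\end{equation}
Hence a bound $A\|f\|_{C^2}$ for the $L^2$ norm of a random distribution tested against $f$ gives the bound $CA$ for the $L^2$ norm of its $\|\cdot\|'$ norm.

\subsection{Estimates at a fixed time}

In this subsection $\omega$ is given by \eqref{data}.

\begin{lemma}\label{Ltail}
Let $\delta>0$. For every sufficiently large $n$, the remainder $\zeta=\omega-\sum_{i\le n}\gamma_i\delta_{X_i}$ satisfies
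\[
\PP\big(\max_y\|\zeta^{y,r}\|\ge\delta\big)\le C_{n,\delta}\,r^8 .
\]
Consequently, a.s.\ the vortices of $\omega$ are exactly the $X_i$ with $\gamma_i\ne0$, with intensities $\gamma_i$.
\end{lemma}

\begin{proof}
Let $c^2=\sum_k\|f_k\|_\infty^2$ and $\eta=\delta/(20c)$. Take $n$ so large that $|\gamma_i|\le\eta$ for $i>n$. Put $Z_k=\la\zeta^{y,r},f_k\ra/\|f_k\|_\infty$. Apart from a constant $O(r^2)$, this is the sum of a centered Gaussian variable and of independent centered variables bounded by $2\eta$. The total variance is $O(r^2)$. From $e^s\le1+s+s^2e^{|s|}$ we get, for $\lambda>0$,
\[
\log\E e^{\pm\lambda Z_k}\le Cr^2\big(\lambda+\lambda^2e^{2\lambda\eta}\big).
\]
For $\lambda=\ell/(2\eta)$ the right hand side is bounded uniformly in $r$ and $k$.

Now $(\|\zeta^{y,r}\|'/c)^2$ is a convex combination of the $Z_k^2$, and $s\mapsto\cosh(\lambda\sqrt s)$ is convex. Thus $\E\cosh(\lambda\|\zeta^{y,r}\|'/c)\le C$, and
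\[
\PP(\|\zeta^{y,r}\|'\ge\delta)\le Ce^{-\lambda\delta/c}=Cr^{10}.
\]
The first claim follows from \eqref{shift} and a union bound over an $r$-net of $Cr^{-2}$ points.

By the Borel--Cantelli lemma, a.s.\ $\limsup_{r\to0}\max_y\|\zeta^{y,r}\|\le\delta$. The second claim follows because $\delta$ is arbitrarily small, $n$ is arbitrarily large, and the $X_i$ are a.s.\ distinct.
\end{proof}

\begin{lemma}\label{Lsplit}
Let $I$ be a finite set of indices and $\omega'=\omega-\sum_{i\in I}\gamma_i\delta_{X_i}$. Condition on $(X_i)_{i\in I}$. For $x\in\T$, $f\in C_c^\infty(D_2)$ and $\phi=f_{x,r}$,
\begin{equation}\label{split}
\la B(\omega),\phi\ra=\sum_{i,j\in I}\gamma_i\gamma_jH_\phi(X_i,X_j)+2\sum_{i\in I}\gamma_i\la\omega',H_\phi(X_i,\cdot)\ra+\la B(\omega'),\phi\ra .
\end{equation}
The conditional $L^2$ norms of the three terms are at most $C_I\|f\|_{C^2}$ times $r^{-2}$, $r^{-1}\sqrt\ell$ and $\sqrt\ell$ respectively. The first term vanishes if $I$ has one element.
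\end{lemma}

\begin{proof}
The distribution $\omega'$ is independent of $(X_i)_{i\in I}$, and its law is again of the form $\nu_{p'}$. The identity holds for $B^\epsilon$ and $H^\epsilon_\phi$. It passes to the limit by \eqref{linear} and Proposition \ref{PB}. Moreover
\[
|H_\phi(y,z)|\le\frac{C\|f\|_{C^2}}{r\,(r+|y-z|)},
\]
and $H_\phi(y,z)=0$ unless $y$ or $z$ is in $D(x,2r)$. Therefore
\[
\|H_\phi(y,\cdot)\|_{L^2}\le C\|f\|_{C^2}r^{-1}\sqrt\ell,\qquad\|H_\phi\|_{L^2}\le C\|f\|_{C^2}\sqrt\ell .
\]
It remains to apply \eqref{linear} and \eqref{Best} to $\omega'$.
\end{proof}

\subsection{At small scales at most one vortex is seen}

Let $\Gamma=\{0,\gamma_1,\gamma_2,\dots\}$ and
\[
\mathcal S=\{a\delta_z:a\in\Gamma,\ z\in\R^2\}\subset\mathcal H .
\]
As an element of $\mathcal H$, $\delta_z$ is Lipschitz in $z$ and vanishes for $|z|\ge1$. So $\mathcal S$ is compact and invariant under rotations. Define
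\[
b_r(\omega)=\max_{y\in\T}\operatorname{dist}(\omega^{y,r},\mathcal S).
\]

\begin{proposition}\label{Pkey}
For every $\nu_p$-solution and every $T$, a.s.\ $\max_{|t|\le T}b_r(\omega_t)\to0$ as $r\to0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} By \eqref{shift} and \eqref{weak}, the function $g(t)=b_r(\omega_t)$ is absolutely continuous, with
\begin{equation}\label{crude}
|g'(t)|\le Cr^{-3}\|B(\omega_t)\|_{H^{-4}} .
\end{equation}
Let $t$ be a time at which $g$ is differentiable and $\partial_t\omega_t=B(\omega_t)$ in $H^{-4}$. Let $y$ be a maximizer in the definition of $b_r(\omega_t)$. We claim that, for every rigid velocity field $v(x)=v_0+\Omega(x-y)^\perp$ defined near $y$,
\begin{equation}\label{frame}
|g'(t)|\le\big\|\big(B(\omega_t)+\operatorname{div}(v\,\omega_t)\big)^{y,r}\big\| .
\end{equation}

Let $\Theta_s$ be the flow of $v$, and define $\pi_s\in\mathcal H$ by $\la\pi_s,f\ra=\la\omega_{t+s},f_{y,r}\circ\Theta_s^{-1}\ra$. This is a rotation of $\omega_{t+s}^{\Theta_s(y),r}$. Hence, for small $s$ of both signs,
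\[
g(t+s)\ge\operatorname{dist}(\pi_s,\mathcal S)\ge g(t)-\|\pi_s-\pi_0\| .
\]
The test functions have six derivatives and $\omega$ is differentiable in $H^{-4}$. So $s\mapsto\pi_s$ is differentiable in $\mathcal H$ at $s=0$, and its derivative is the distribution in \eqref{frame}. This proves the claim.

\textbf{Step 2.} Fix $\delta>0$ and take $n$ as in Lemma \ref{Ltail}. We prove that, for a.e.\ $t$,
\begin{equation}\label{flux}
\E\big[|g'(t)|\,1_{g(t)\ge\delta}\big]\le Cr\ell .
\end{equation}
For the given $t$, write $\omega=\omega_t$ in the form \eqref{data}, enlarging the probability space if necessary. Let $G$ be the event $\{\max_y\|\zeta^{y,r}\|<\delta\}$. By \eqref{crude}, Lemma \ref{Ltail} and the Cauchy--Schwarz inequality, $G^c$ contributes at most $Cr^{-3}r^4=Cr$ to \eqref{flux}.

On $G\cap\{g(t)\ge\delta\}$, the disc $D(y,r)$ around a maximizer contains two points $X_i,X_j$ with $i<j\le n$. Indeed, otherwise $\omega^{y,r}-\zeta^{y,r}$ would belong to $\mathcal S$. For each such pair put $z=X_i-X_j$. By \eqref{frame} and \eqref{shift}, it suffices to bound
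\begin{equation}\label{pair}
\E\Big[1_{|z|\le2r}\,\big\|\big(B(\omega)+\operatorname{div}(v\,\omega)\big)^{X_i,r}\big\|'\Big]
\end{equation}
by $Cr\ell$, where we may choose the rigid field $v$ as a function of $(X_i,X_j)$. We condition on these two points and use Lemma \ref{Lsplit} with $I=\{i,j\}$ and $\phi=f_{X_i,r}$.

If $|z|<r^{3/2}$, we take $v=0$. By \eqref{split} and \eqref{HS}, the conditional expectation of the norm is at most $Cr^{-2}$. This case has probability $O(r^3)$, so it contributes $O(r)$.

If $r^{3/2}\le|z|\le2r$, we take the velocity of the planar motion of the pair,
\[
v(x)=\gamma_jK_0(z)+\frac{\gamma_i+\gamma_j}{2\pi|z|^2}(x-X_i)^\perp .
\]
Then $v(X_i)=\gamma_jK_0(z)$, $v(X_j)=\gamma_iK_0(-z)$, and $|v|\le Cr|z|^{-2}$ on $D(X_i,2r)$. Thus
\[
\la\operatorname{div}(v\,\omega),\phi\ra=-\gamma_i\gamma_jK_0(z)\cdot(\nabla\phi(X_i)-\nabla\phi(X_j))-\la\omega',v\cdot\nabla\phi\ra .
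\]
The first term cancels the first term of \eqref{split} up to $C\|f\|_{C^2}$, because $|K(z)-K_0(z)|\le Cr$. By \eqref{linear}, the second has conditional $L^2$ norm at most $C\|f\|_{C^2}\,r|z|^{-2}$. Using \eqref{HS}, the contribution of this case to \eqref{pair} is at most
\[
C\int_{r^{3/2}\le|z|\le2r}\Big(\frac{\sqrt\ell}r+\frac r{|z|^2}\Big)dz\le Cr\ell .
\]
This proves \eqref{flux}.

\textbf{Step 3.} The first part of Step 2 also shows that $\PP(g(0)\ge\delta)\le Cr^2$. If $g(0)<\delta$ and $g$ reaches $2\delta$ in $[-T,T]$, then $\int_{-T}^T|g'|1_{g\ge\delta}\,dt\ge\delta$. Hence, by \eqref{flux},
\[
\PP\big(\max_{|t|\le T}b_r(\omega_t)\ge2\delta\big)\le C_{\delta,T}\,r\ell .
\]
This is summable over $r=2^{-n}$, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{The trajectories}\label{Straj}

The argument is now deterministic. Fix $T$ and a trajectory which satisfies the conclusion of Proposition \ref{Pkey}, and that of Lemma \ref{Ltail} at time $0$. Put
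\[
\varepsilon_r=\sup_{r'\le r}\ \max_{|t|\le T}b_{r'}(\omega_t),
\]
so that $\varepsilon_r\to0$. Since $\mathcal S$ is closed, every vortex of every $\omega_t$ has its intensity in $\Gamma$.

Fix $a\in\Gamma\setminus\{0\}$. Let $V$ be the set of $(t,x)\in[-T,T]\times\T$ such that $x$ is a vortex of $\omega_t$ with intensity $a$. We use two elementary facts.

\begin{itemize}
\item[(A)] There are $c_0,C_0>0$ with this property. If $\pi\in\mathcal S$, $|w|\le1/2$ and $\|\pi-a\delta_w\|\le c_0$, then $\pi=a\delta_z$ with $|z-w|\le C_0\|\pi-a\delta_w\|\le1/4$.

Indeed, if $a_n\delta_{z_n}-a\delta_{w_n}\to0$ with $a_n\in\Gamma$ and $|w_n|\le 1/2$, then $a_n\to a$ and $z_n-w_n\to0$ by compactness. Since $a$ is isolated in $\Gamma$, eventually $a_n=a$. The bound on $|z-w|$ follows by testing with functions equal to the coordinates on $D_{3/4}$.

\item[(B)] For $|w|\le1/2$, define the zoom $Z_w$ by $\la Z_w\pi,f\ra=\la\pi,f(2(\cdot-w))\ra$. It has norm at most $32$ on $\mathcal H$, and
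\[
Z_w\omega^{x,r}=\omega^{x+rw,r/2},\qquad Z_w\delta_z=\delta_{2(z-w)} .
\]
\end{itemize}
Choose $r_0$ with $64\,\varepsilon_{r_0}\le c_0$.

\textbf{Step 1.} \emph{If $r\le r_0$ and $\|\omega_t^{x,r}-a\delta_0\|\le c_0/2$, there is $x_*$ with $(t,x_*)\in V$ and $|x_*-x|\le r$.}

By (A), a point of $\mathcal S$ nearest to $\omega_t^{x,r}$ has the form $a\delta_w$ with $|w|\le1/4$. Put $x_1=x+rw$. By (B),
\[
\|\omega_t^{x_1,r/2}-a\delta_0\|\le32\,\varepsilon_r\le c_0/2 .
\]
We can therefore iterate. With $r_n=2^{-n}r$, we get points $x_{n+1}=x_n+r_nw_n$ such that $|w_n|\le1/4$ and $\omega_t^{x_n,r_n}\to a\delta_0$. By (A), $w_n\to0$. So $x_n$ converges to a point $x_*$ with $|x_*-x|\le r$ and $|x_*-x_n|=o(r_n)$. Applying (B) with $w=(x_*-x_n)/r_n$ gives $\omega_t^{x_*,r_n/2}\to a\delta_0$.

\textbf{Step 2.} \emph{There is $C_1$ such that, for all $(t,x)\in V$ and $r\le r_0$,}
\begin{equation}\label{unif}
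\|\omega_t^{x,r}-a\delta_0\|\le C_1\varepsilon_r .
\end{equation}

Let $\pi_r$ be a point of $\mathcal S$ nearest to $\omega_t^{x,r}$. For $r$ small, (A) gives $\pi_r=a\delta_{w_r}$ with $w_r\to0$. We now pass to larger scales by induction. Suppose $r\le r_0$ and $\pi_{r/2}=a\delta_{w_{r/2}}$ with $|w_{r/2}|\le1/2$. By (B), $Z_0\pi_r\in\mathcal S$ and $\|Z_0\pi_r-\pi_{r/2}\|\le33\,\varepsilon_r$. By (A), $Z_0\pi_r=a\delta_z$ with $|z|\le3/4$ and $|z-w_{r/2}|\le33C_0\varepsilon_r$. Hence $\pi_r=a\delta_{w_r}$ with $w_r=z/2$, and
\[
|w_r|\le\tfrac12,\qquad|w_r|\le\tfrac12|w_{r/2}|+17C_0\varepsilon_r .
\]
It follows that $|w_r|\le34C_0\varepsilon_r$ for all $r\le r_0$, which proves \eqref{unif}.

\textbf{Step 3.} For each $r$ the map $(t,x)\mapsto\omega_t^{x,r}$ is continuous. By \eqref{unif}, $V$ is therefore compact.

Next, two distinct points $x,x'$ of one time section of $V$ cannot be close. Suppose $r/4<|x'-x|\le r/2$ with $r\le r_0$, and let $w=(x'-x)/r$. Then (B) and \eqref{unif} give $\|a\delta_{-2w}-a\delta_0\|\le33C_1\varepsilon_r$. Since $|2w|>1/2$, this is impossible for small $r$.

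Finally, let $(t,x)\in V$. For each small $r$, the hypothesis of Step 1 holds at $(t',x)$ for all $t'$ near $t$. So $V$ contains points $(t',x')$ with $|x'-x|\le r$.

Thus the projection of the compact set $V$ to $[-T,T]$ is open and locally injective. It is a finite covering, and $V$ is a finite union of disjoint graphs of continuous curves. By Lemma \ref{Ltail} at $t=0$, the number of curves is the multiplicity of $a$ in $\gamma$. Curves with different intensities do not meet, because the limit in Definition \ref{Dvortex} is unique. Letting $T\to\infty$, we obtain (i) and (ii).

\subsection{The equation of motion}

Let $X=X(t)$ be one of the curves, with intensity $a$. Put
\[
\omega'=\omega_t-a\delta_X,\qquad N=\|(\omega')^{X,r}\|,\qquad M=r\|B(\omega_t)^{X,r}\|,\qquad U=(K_r*\omega_t)(X).
\]
We approximate $X$ by a local center of vorticity. Let $\psi(z)=z\chi(z)$, and consider the vector field $\Psi_t(y)=\la\omega_t,\psi_{y,r}\ra$. For $|w|\le1/4$,
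\[
\Psi_t(X+rw)=-aw+\varrho(w),\qquad\varrho(w)=\la(\omega')^{X,r},\psi(\cdot-w)\ra,\qquad\|\varrho\|_{C^1}\le CN .
\]
By \eqref{unif}, $N\le C_1\varepsilon_r$ on $[-T,T]$. For small $r$, the contraction principle gives a unique zero $w(t)$ in $|w|\le1/4$. It is continuous in $t$ and satisfies $|w(t)|\le CN$. Put $Y_r=X+rw$.

The map $t\mapsto\Psi_t$ is absolutely continuous with values in $C^1$, and $rD\Psi_t$ is close to $-aI$ on $D(X,r/4)$. Hence $Y_r$ is absolutely continuous. Differentiating $\Psi_t(Y_r(t))=0$ we obtain, for a.e.\ $t$,
\[
(aI-D\varrho(w))\,\dot Y_r=F(w),\qquad F(w)=r\la B(\omega_t)^{X,r},\psi(\cdot-w)\ra .
\]
Since $\|F\|_{C^1}\le CM$, it follows that
\begin{equation}\label{err}
|\dot Y_r-U|\le C\big(|F(0)-aU|+NM\big).
\end{equation}

Let $E_r(\omega_t)$ be the sum of $|F(0)-aU|+NM$ over the finitely many vortices of $\omega_t$ with intensity $a$. It is a function of $\omega_t$ alone. To estimate its expectation we may therefore use \eqref{data}, with $X=X_i$ and $\gamma_i=a$. From \eqref{linear}, Lemma \ref{Lsplit} with $I=\{i\}$, and \eqref{HS},
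\[
\|N\|_{L^2}\le Cr,\qquad\|M\|_{L^2}\le C\sqrt\ell .
\]

Next, $F(0)=\la B(\omega),\phi\ra$ for the vector valued function $\phi(x)=(x-X)\chi_r(x-X)$, where $\chi_r=\chi(\cdot/r)$. A direct computation gives
\[
2H_\phi(X,x)=K_r(X-x)-(x-X)\big[\nabla\chi_r(x-X)\cdot K(X-x)\big].
\]
Since $\chi$ is radial, $\nabla\chi_r\cdot K_0=0$, so the last term is $O(r)$. Also $\la\omega',K_r(X-\cdot)\ra=U$, because $K_r(0)=0$. Thus the second term of \eqref{split} equals $aU$ up to an error $O(r)$ in $L^2$. The third is $O(r\sqrt\ell)$ in $L^2$, since $\phi=r\psi_{X,r}$.

We conclude that $\E E_r(\omega_t)\le Cr\sqrt\ell$. This is summable over $r=2^{-n}$, so a.s.\ $\int_{-T}^TE_r(\omega_t)\,dt\to0$. Integrating \eqref{err} and using $|Y_r-X|\le r$, we obtain \eqref{Kirch}. The proof of Theorem \ref{Tvort} is complete. \qed

\section{Proof of Theorem \ref{Tintro}}

Let $p=(m,\sigma,\gamma)$, and let $Q$ be the law of a $\nu_p$-solution given by Theorem \ref{Texist}. For $Q$-a.e.\ trajectory, property (i) holds by Proposition \ref{Ptime} and property (ii) holds by Theorem \ref{Texist}. The conclusions of Theorem \ref{Tvort} also hold $Q$-a.e.

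Choose a $\sigma$-compact set of such trajectories with full $Q$-measure. Its image under $\omega\mapsto\omega_0$ is a Borel set of full $\nu_p$-measure. Thus, for a.e.\ $(\xi,(X_i))$, the distribution \eqref{data} is the initial value of a trajectory with all these properties. By Lemma \ref{Ltail} we may also assume that its vortices are the points $X_i$. The curves can then be labelled so that $X_i(0)=X_i$, which gives (iii). \qed

\section{Remarks on densities and uniqueness}\label{Suniq}

\subsection{Initial densities}

Let $Q$ be the law of a solution given by Theorem \ref{Texist}, and let $\rho_0$ be any probability density with respect to $\nu$. The measure $\rho_0(\omega_0)Q(d\omega)$ is carried by the same trajectories. Its marginal at time $t$ has density $\E_Q[\rho_0(\omega_0)\mid\omega_t]$. By Jensen's inequality, every $L^q(\nu)$ bound on $\rho_0$ holds at all times.

If $\sigma>0$, the Cameron--Martin theorem also shows that any fixed $h\in L^2$ may be added to the initial condition in Theorem \ref{Tintro}.

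\subsection{A flow for generic intensities}

Theorem \ref{Tvort} allows a Baire argument, of the kind used in \cite{Ga} for deterministic data of finite energy.

\begin{proposition}\label{Pflow}
There is a dense $G_\delta$ set of $\gamma\in\ell^2$ for which the following holds, with $p=(0,0,\gamma)$. There are measurable maps $\Phi_t$, $t\in\R$, which preserve $\nu_p$ and satisfy $\Phi_{t+s}=\Phi_t\circ\Phi_s$ a.e., such that every $\nu_p$-solution is given by $\omega_t=\Phi_t(\omega_0)$.
\end{proposition}

\begin{proof}
Let $d$ be a bounded metric for $\mathcal X$. Let $q(\gamma)$ be the supremum of $\E\,d(\omega,\omega')$ over all pairs of $\nu_p$-solutions on a common probability space with $\omega_0=\omega'_0$. Convergence in $\ell^2$ implies convergence of $\nu_p$ and boundedness of $R$. By Proposition \ref{Pcomp}, applied to both members of a pair, $q$ is upper semicontinuous.

Suppose $\gamma$ has finite support. By Lemma \ref{Ltail} and Theorem \ref{Tvort}, every solution has the form \eqref{PVomega} at rational times, hence at all times, with continuous curves that do not collide. Then \eqref{Kirch} reduces to \eqref{PV}. Uniqueness for this system gives $q(\gamma)=0$. Therefore $\{q=0\}=\bigcap_n\{q<1/n\}$ is a dense $G_\delta$ set.

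Let $q(\gamma)=0$. Couple any two solutions, possibly with the same law, so that they share $\omega_0$ and are conditionally independent given $\omega_0$. They coincide, so both are the same measurable function $\Phi_\cdot(\omega_0)$. The group property follows because the time shift of a solution is a solution.
\end{proof}

A generic $\gamma\in\ell^2$ belongs to no $\ell^s$ with $s<2$. In that case the flow acts on vorticities which are not measures. The laws covered by Proposition \ref{Pflow} come arbitrarily close, in the weak topology, to the law of $\xi$.

\subsection{An open problem}

Is there, for every $p$, only one $\nu_p$-solution with a given initial condition? We have not been able to decide this for any $p$ with $\sigma>0$. In particular the uniqueness question raised in \cite{Fl} for white noise is not answered here. Theorem \ref{Tvort} shows that a failure of uniqueness could not come from the collision, the splitting or the disappearance of vortices.

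\end{document}
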